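\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\sA}{\sigma_{\mathrm{Art}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Extremal Artin invariants of supersingular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree-two Artin invariant of a supersingular abelian variety is the degree of the domino that controls its Brauer group. Zhang bounded this invariant, and the exponent of the Brauer group, in terms of the dimension $g$ and the $a$-number. We determine the largest Artin invariant for every pair $(g,a)$, with and without a principal polarization, and the exact set of exponents. At a general point of the supersingular locus the Artin invariant is $g(g-1)^2-\lfloor(g-1)/2\rfloor$. We also raise the lower bound from order $g^2$ to $\frac ga\binom g2$, and find the least value whenever $a$ divides $g$ or $a\ge g/2$. The results hold for every prime $p$.
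\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A supersingular abelian surface over $k$ has Artin invariant $1$ or $2$, according as its $a$-number is $2$ or $1$. For a supersingular abelian variety $A$ of dimension $g\ge3$, Zhang \cite{Zh} defines the \emph{degree-two Artin invariant} $\sA(A)$ as the degree of the domino $U_A^{0,2}$ in de Rham--Witt cohomology. Concretely, it is the length of the quotient of $H^2_{\mathrm{crys}}(A/W)$ by the span of the Tate classes. The exponent $p^{e(A)}$ of this quotient is the exponent of $\operatorname{Br}(A)$. With $a=a(A)$ and $e=e(A)$, Theorem~F of \cite{Zh} states that
\begin{equation}\label{eq:zhang}
\Bigl\lceil\frac{g-1}a\Bigr\rceil\le e\le g-a+1,\qquad
g(g-1)-\binom a2\le\sA(A)\le\Bigl\lfloor\frac{e\,g(2g-1)}2\Bigr\rfloor ,
\end{equation}
and that $e\le g-a$ when $a\le2$. The last inequality in \eqref{eq:zhang} assumes a principal polarization.

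Our first result gives the optimal upper bound for $\sA$ in all cases. Let $\epsilon(d)\in\{0,1\}$ be the parity of $d$, and put
\begin{align*}
f(d)&=(2g-1)\Bigl\lfloor\frac{gd}2\Bigr\rfloor+\binom g2-\Bigl\lfloor\frac d2\Bigr\rfloor-2\epsilon(d),\\
f_1(d)&=(2g-1)\Bigl\lfloor\frac{gd}2\Bigr\rfloor-\binom g2-\Bigl\lfloor\frac d2\Bigr\rfloor .
\end{align*}
In the three theorems below, $g\ge3$ and $1\le a\le g$, and $A$ ranges over the supersingular abelian $g$-folds over $k$ with $a$-number $a$.

\begin{thmletter}[The largest Artin invariant; Propositions~\ref{prop:upper}, \ref{prop:unpol} and~\ref{prop:pol}]\label{thm:A}
\leavevmode
\begin{enumerate}
\item The largest value of $\sA(A)$ is the larger of
\[
(2g-1)\left[\binom g2-\binom a2\right]-\binom g2
\quad\text{and}\quad
(2g-1)\left[\binom{g-1}2-\binom{a-1}2\right]+\binom g2 .
\]
\item Among those $A$ that admit a principal polarization, the largest value is
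\[
\begin{cases}
f_1(g-a)&\text{if $a=1$, or if $a=2$ and $g$ is even},\\
f(g-3)&\text{if $a=2$ and $g\ge5$ is odd},\\
f(g-a)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{thmletter}

In particular $\sA(A)\le g(g-1)^2$ for every supersingular $g$-fold. For a principally polarized one the optimal bound is
\[
\sA(A)\le g(g-1)^2-\Bigl\lfloor\frac{g-1}2\Bigr\rfloor ,
\]
with equality on a dense open subset of the supersingular locus $\mathcal S_g$ (Corollary~\ref{cor:generic}). The generic values for $g=3,4,5$ are $11$, $35$, $78$. The cyclic family of \cite[Theorem~5.13]{Zh} has $a=1$ and $\sA=g\binom g2$. The next theorem shows that this is the least value on the locus $a=1$.

\begin{thmletter}[The least Artin invariant; Propositions~\ref{prop:lower} and~\ref{prop:lowsharp}]\label{thm:B}
Let $n_1,\dots,n_a$ be the sizes of the Jordan blocks of Frobenius on $H^1(A,\mathcal O_A)$. Then
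\[
\sA(A)\ \ge\ \frac{g-1}2\sum_{i=1}^an_i^2\ \ge\ \frac ga\binom g2 .
\]
The least value $\sigma_{\min}$ of $\sA(A)$ satisfies the following.
\begin{enumerate}
\item If $a$ divides $g$, then $\sigma_{\min}=\frac ga\binom g2$.
\item If $a\ge g/2$, then $\sigma_{\min}=g(g-1)-\binom{2a-g}2$.
\item In all cases $0\le\sigma_{\min}-\frac{g-1}2\beta<g^2$, where $\beta$ is the sum of the squares of $a$ integers that add up to $g$ and differ by at most one.
\end{enumerate}
In (1) and (2) the minimum is attained by a principally polarized variety.
\end{thmletter}

This is strictly stronger than the lower bound in \eqref{eq:zhang} whenever $a<g$. We do not determine $\sigma_{\min}$ exactly when $a<g/2$ and $a\nmid g$; see Remark~\ref{rem:open}. In small dimension the results read as follows.
\[
\begin{array}{c|ccccc}
(g,a)&(3,1)&(3,2)&(4,1)&(4,2)&(4,3)\\ \hline
\text{interval given by \eqref{eq:zhang}}&[6,15]&[5,7]&[12,42]&[11,28]&[9,28]\\
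\text{minimum}&9&6&24&12&11\\
\text{maximum, principally polarized}&11&6&35&21&18\\
\text{maximum}&12&8&36&29&20
\end{array}
\]

For the exponent, the inequalities of \cite{Zh} turn out to be the only constraints.

\begin{thmletter}[The exponents; \S\ref{sec:exp}]\label{thm:C}
The values of $e(A)$ are exactly the integers from $\lceil(g-1)/a\rceil$ to $g-a$ if $a\le2$, and from $\lceil(g-1)/a\rceil$ to $g-a+1$ if $a\ge3$. Each is attained by a principally polarized variety.
\end{thmletter}

Theorem~\ref{thm:A} rests on an exact formula for $\sA$ (Proposition~\ref{prop:index}). Its main term is the index of the Dieudonn\'e module in its superspecial envelope. Its correction term counts Tate classes that do not come from the envelope. The upper bounds follow quickly, and most of the work lies in constructing self-dual lattices that carry no unforced Tate classes. The leading term of such a class is an alternating or skew-Hermitian form over $\F_{p^2}$, and a tangent space argument shows that generically it is a multiple of the leading term of the polarization.

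\medskip
\noindent\textbf{Relation to prior work.}
The bound $e\le g-1$ is due to Grammatica--Skorobogatov--Yang \cite{GSY}. Zhang \cite{Zh} proved \eqref{eq:zhang}, and showed that the lower bound for $e$ is attained, as is the upper bound for $a\le2$. We use his lattice description of the two invariants and his computation for cyclic $F$-crystals. Yang \cite{Ya} determined the isogeny type of the unipotent Brauer group for supersingular varieties with $a=1$, and listed the isogeny types in dimensions four and five. By Theorems~\ref{thm:A} and~\ref{thm:B}, $\sA$ varies on the locus $a=1$, where that isogeny type is constant.

The filtration by the superspecial envelope goes back to Li \cite{Li} and Li--Oort \cite{LO}. Generic automorphism groups on $\mathcal S_g$ were studied by Viehmann \cite{Vi26} and Karemaker--Yu \cite{KY}, who compute them modulo small powers of Frobenius. We follow that strategy for Tate classes. The order-by-order solution of the integrality equations in Proposition~\ref{prop:lift} is, for self-dual lattices with $a=1$, the one in \cite{Vi08} and \cite[\S3]{Vi26}.

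\medskip
\noindent\textbf{Notation and conventions.}
We write $W=W(k)$ and $\sigma$ for its Frobenius. We fix a supersingular isocrystal $H$ of rank $2g$ and put $\tau=V^{-1}F=p^{-1}F^2$. A \emph{lattice in $H$} is always stable under $F$ and $V$, and $a(M)=\dim_kM/(FM+VM)$. The symbol $[M:M']$ denotes length, over $W$ or $\Z_p$ as appropriate. For $t\in k^g$ we put $t^{(j)}=(t_1^{p^j},\dots,t_g^{p^j})$. \emph{Rational} means defined over $\F_{p^2}$.

\section{Recollections on supersingular Dieudonn\'e modules}

We recall the lattice description of the invariants, the superspecial envelope, and a family of examples on which both invariants can be read off.

\subsection{The two invariants}\label{sec:inv}
Let $N=\bigwedge^2H^1_{\mathrm{crys}}(A/W)$, $\Theta=p^{-1}\bigwedge^2F$ and $L=\bigcap_{r\ge0}\Theta^{-r}N$. By \cite[\S5.3]{Zh},
\begin{equation}\label{eq:NL}
\sA(A)=[N:L],\qquad e(A)=\min\{m:p^mN\subseteq L\}.
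\end{equation}
The operator $\Theta$ has slope zero, so it preserves volumes of lattices. Hence $L=\bigcap_{r\in\Z}\Theta^rN=\bigcap_{r\ge0}\Theta^rN$, and $L$ is spanned by the $\Theta$-fixed vectors of $N$.

Let $T$ be the $\mathbb Q_p$-space of alternating forms $B$ on $H$ with $B(Fx,Fy)=p\,\sigma B(x,y)$. Such forms satisfy
\begin{equation}\label{eq:adj}
B(F^iV^lx,y)=\sigma^{i-l}B(x,F^lV^iy).
\end{equation}
For a lattice $M$, put $T(M)=\{B\in T:B(M,M)\subseteq W\}$. If $M$ is the dual of $H^1_{\mathrm{crys}}(A/W)$, then $a(M)=a(A)$ and $N=\bigwedge^2M^*$, and $T(M)$ is the set of $\Theta$-fixed vectors. Thus $\sA(A)$ equals
\[
\sA(M):=\bigl[\textstyle\bigwedge^2M^*:T(M)\otimes W\bigr].
\]
Every lattice comes from a supersingular abelian variety. It comes from a principally polarized one exactly when $M=M^\perp$ for some nondegenerate $\psi\in T$. Indeed, all such $\psi$ are isometric, so a self-dual lattice is reached from a product of elliptic curves by a polarized quasi-isogeny; see \cite{LO}.

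\subsection{Superspecial envelopes}
A lattice $S$ is \emph{superspecial} if $\tau S=S$. Put $S_i=F^iS=V^iS$ and $\gr_i=S_i/S_{i+1}$, so that $S_{i+2}=pS_i$. There are $\tau$-fixed vectors $b_1,\dots,b_g$ such that the $b_l$ and $Fb_l$ form a basis of $S$. The vectors $F^ib_l$ identify $\gr_i$ with $k^g$, and $\tau$ acts by $t\mapsto t^{(2)}$.

Call $t\in k^g$ \emph{generating} if it lies in no rational hyperplane. Equivalently, any $g$ consecutive $\tau$-iterates of $t$ form a basis. The image of a generating vector in a rational quotient is again generating.

For a lattice $M\subseteq S$, let $M_i=\gr_i(M)\subseteq\gr_i$ be the image of $M\cap S_i$, and put $s_i=\dim M_i$. The \emph{envelope} of $M$ is $\sum_r\tau^rM$. If it equals $S$, the \emph{depth} of $M$ is the least $\delta$ with $S_\delta\subseteq M$. The next lemma is due to Li \cite{Li}. We include the proof because we need the equality case.

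\begin{lemma}\label{lem:li}
Let $M$ have envelope $S$ and depth $\delta$.
\begin{enumerate}
\item Each $M_i$, $i\ge0$, generates $\gr_i$ under $\tau$, and $1\le s_0<\dots<s_\delta=g$.
\item One has $\delta\le g-a(M)=[M+\tau M:M]$. If $\delta=g-a(M)$, then $\gr_i(M+\tau M)$ has dimension $s_i+1$ for $0\le i<\delta$.
\item One has $a(M)=1$ if and only if $M$ is generated under $F,V$ by a vector $v$ with generating image in $\gr_0$. Every such $v\in S$ generates a lattice with envelope $S$ and depth $g-1$. For $i\le g-1$, its $i$-th graded piece has the basis $F^lV^{i-l}v$, $0\le l\le i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $M_0$ generates $\gr_0$ by the definition of the envelope, and $M_{i+1}\supseteq V(M_i+\tau M_i)$. A proper subspace that generates under $\tau$ is not $\tau$-stable. This gives (1). Next, $[M+\tau M:M]=[FM+VM:VM]=g-a(M)$, and each degree $0\le i<\delta$ contributes at least one to this index. This gives (2).

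The first assertion of (3) is Nakayama's lemma. Let $v$ generate $\Lambda$. For $i\le g-1$ the vectors $F^lV^{i-l}v$ span $(F,V)^i\Lambda/(F,V)^{i+1}\Lambda$ and are independent in $\gr_i$. By induction $\Lambda\cap S_i=(F,V)^i\Lambda$, and the rest follows.
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $M$ have envelope $S$ and depth $\delta=g-a(M)$. Let $0\le c<d\le\delta$, and let $S'$ be superspecial with $S_d\subseteq S'\subseteq S_c$. Then $M'=(M\cap S_c)+S'$ has envelope $S_c$. If $M'$ has depth $d-c$, then $a(M')=g-(d-c)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:li}(1). The lattice $M'+\tau M'$ lies in $((M+\tau M)\cap S_c)+S'$, which has index at most $d-c$ over $M'$ by Lemma~\ref{lem:li}(2). So $g-a(M')\le d-c$. The reverse inequality is Lemma~\ref{lem:li}(2) for $M'$.
\end{proof}

\subsection{Zigzag lattices}\label{sec:zig}
Let $\Omega$ be a set of $2g$ elements with a permutation $\omega\mapsto\omega+1$. Let $x\colon\Omega\to\Z$ satisfy $x(\omega+1)-x(\omega)=\pm1$. The \emph{zigzag lattice} of $x$ has basis $(u_\omega)$ and Frobenius
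\[
Fu_\omega=p^{(1+x(\omega+1)-x(\omega))/2}u_{\omega+1}.
\]
It is supersingular, and its $a$-number is the number of local minima of $x$. Take it as $H^1_{\mathrm{crys}}(A/W)$. Applying $\Theta^r$ to the basis of $N$, as in \cite[Theorem~5.6]{Zh}, shows that $L$ has the basis $p^{h(\omega,\omega')}u_\omega\wedge u_{\omega'}$, where
\begin{equation}\label{eq:h}
2h(\omega,\omega')=x(\omega)+x(\omega')-\min_r\bigl(x(\omega+r)+x(\omega'+r)\bigr).
\end{equation}
Thus $\sA$ is the sum of $h$ over unordered pairs of distinct elements, and $e$ is its maximum.

A cycle $\Z/2n$ on which $x(r)+x(r+n)$ is constant is self-dual. To see this, choose $\gamma\in W(\F_{p^{2n}})^\times$ with $\sigma^n\gamma=-\gamma$, put $\psi(u_r,u_{r+n})=\sigma^r\gamma$, and let all other pairings vanish. An example is the \emph{tent of size $n$}, where $x$ is the distance to $0\in\Z/2n$. It has $a$-number one.

\section{The index formula and the upper bounds}

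We filter the space $T$ by means of a superspecial lattice and express $\sA$ through this filtration.

\subsection{Levels and leading forms}
Fix a superspecial lattice $S$ and put
\[
T_n=T_n(S)=\{B\in T:B(S_0,S_n)\subseteq W\}.
\]
By \eqref{eq:adj}, $B\in T_n$ if and only if $B(S_i,S_l)\subseteq W$ for one, or all, pairs with $i+l=n$. Hence $pT_{n+2}=T_n$ and $T_n(S_c)=T_{n+2c}$. The \emph{level} of $B\ne0$ is the least $n$ with $B\in T_n$. For $B\in T_n$ and $i+l=n-1$, reducing $pB$ modulo $p$ gives a pairing
\[
\bar B\colon\gr_i\times\gr_l\to k .
\]
If $B\in T(M)$ with $M\subseteq S$, then $\bar B(M_i,M_l)=0$. The \emph{leading matrix} of $B$ is $Z=(\bar B(b_l,F^{n-1}b_m))_{l,m}$. It does not change when $(B,n)$ is replaced by $(pB,n-2)$. Write $Z(x,y)=\sum Z_{lm}x_ly_m$. If $v\in S$ has image $t\in\gr_0$, then
\begin{equation}\label{eq:lead}
\bar B(v,F^iV^lv)=Z(t,t^{(i-l)})\qquad(i+l=n-1).
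\end{equation}

Let $\cZ_1$ be the space of skew-Hermitian $g\times g$ matrices over $\F_{p^2}$, and $\cZ_2$ the space of alternating ones. Let $j(n)\in\{1,2\}$ be congruent to $n-1$ modulo $2$.

\begin{lemma}\label{lem:T}
The leading matrix identifies $T_n/T_{n-1}$ with $\cZ_{j(n)}$. Moreover $[\bigwedge^2S^*:T_0\otimes W]=\binom g2$.
\end{lemma}

\begin{proof}
A form $B\in T$ amounts to an alternating matrix $X=(B(b_l,b_m))$ and a skew-Hermitian matrix $Y=(B(b_l,Fb_m))$ over $\mathbb Q_{p^2}$. The remaining values are $B(Fb_l,Fb_m)=p\,\sigma(X_{lm})$. It lies in $T_n$ exactly when $p^{\lceil n/2\rceil}X$ and $p^{\lfloor n/2\rfloor}Y$ are integral. This proves the first claim. It also shows that $T_0\otimes W$ consists of the integral forms on $S$ with all $B(Fb_l,Fb_m)\in pW$.
\end{proof}

\begin{proposition}[Index formula]\label{prop:index}
Let $M$ have envelope $S$ and depth $\delta$. Then $T_0\subseteq T(M)\subseteq T_\delta$, and
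\[
\sA(M)=(2g-1)[S:M]+\binom g2-[T(M):T_0].
\]
The group $(T(M)\cap T_1)/T_0$ is the $\F_{p^2}$-space of those $Z\in\cZ_2$ for which $M_0$ is isotropic. In particular, if $s_0=1$, then $T_1\subseteq T(M)$ and $[T(M):T_0]\ge g(g-1)$.
\end{proposition}

\begin{proof}
If $B\in T(M)$, then $B(M,S_\delta)\subseteq W$. Applying powers of $\tau$ gives $B(S,S_\delta)\subseteq W$. The formula follows from $[\bigwedge^2M^*:\bigwedge^2S^*]=(2g-1)[S:M]$ and Lemma~\ref{lem:T}. For $B\in T_1$, the values of $B$ on $S\times S$ modulo $W$ are given by $\bar B$ on $\gr_0\times\gr_0$.
\end{proof}

Write $\alpha(M)$ for the $\F_{p^2}$-dimension of $(T(M)\cap T_1)/T_0$. Suppose now that $M$ is self-dual for $\psi$. Then $S^\perp\subseteq M$, and $\psi\in T_n$ if and only if $S_n\subseteq S^\perp$. By Proposition~\ref{prop:index}, it follows that
\begin{equation}\label{eq:selfdual}
\psi\text{ has level }\delta,\qquad [S:M]=\tfrac12[S:S^\perp]\le\tfrac12g\delta .
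\end{equation}
The order of $\psi$ modulo $T_1$ is $p^{\lfloor\delta/2\rfloor}$. Therefore
\begin{equation}\label{eq:polbound}
\sA(M)\le(2g-1)[S:M]+\binom g2-\Bigl\lfloor\frac\delta2\Bigr\rfloor-2\alpha(M).
\end{equation}

\subsection{The upper bounds}

\begin{proposition}\label{prop:upper}
The numbers in Theorem~\ref{thm:A} are upper bounds for $\sA$.
\end{proposition}

\begin{proof}
\emph{Step 1: arbitrary lattices.}
We have $[S:M]=\sum_{0\le i<\delta}(g-s_i)$, with $s_i\ge s_0+i$ and $\delta\le g-a$. If $s_0=1$, this is at most $\binom g2-\binom a2$, and $[T(M):T_0]\ge g(g-1)$. If $s_0\ge2$, it is at most $\binom{g-1}2-\binom{a-1}2$. The index formula gives (1).

\emph{Step 2: self-dual lattices.}
If $\delta$ is odd, then $p^{(\delta-1)/2}\psi$ has level one, so $\alpha(M)\ge1$. If $s_0=1$, then $\alpha(M)=\binom g2$. So \eqref{eq:selfdual} and \eqref{eq:polbound} give $\sA\le f(\delta)$ always, and $\sA\le f_1(\delta)$ when $s_0=1$. The function $f$ is increasing, and $a=1$ forces $s_0=1$ and $\delta=g-1$. This settles all cases except $a=2$, $g\ge4$.

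\emph{Step 3: the case $a=2$, $g\ge4$.}
One computes
\[
f_1(g-2)-f(g-3)=\begin{cases}g/2+1&g\text{ even},\\-(g-1)/2&g\text{ odd}.\end{cases}
\]
So the claimed bound is $\max\{f_1(g-2),f(g-3)\}$. By Step~2 it holds unless $\delta=g-2$ and $s_0\ge2$. In that case $s_i=i+2$ for $0\le i\le\delta$. Hence $[S:M]=\binom{g-1}2$ and $[S^\perp:S_\delta]=g\delta-2[S:M]=\delta$.

The graded pieces of $S^\perp$ are rational subspaces of the $M_i$, of nondecreasing dimension. Let $U$ be the piece in degree $\delta-1$. For $0\le i<\delta$, the images of $V^{\delta-1-i}M_i$ in $\gr_{\delta-1}/U$ are proper subspaces that generate under $\tau$. They increase strictly, as in Lemma~\ref{lem:li}(1). Thus $g-\dim U\ge\delta+1$, that is, $\dim U\le1$. The pieces in degrees $0,\dots,\delta-1$ have total dimension $\delta$, so each is a line.

Hence the plane $M_0$ contains a rational line. Every alternating form with this line in its radical vanishes on $M_0$, so $\alpha(M)\ge\binom{g-1}2$. Now \eqref{eq:polbound} gives
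\[
\sA\le(2g-1)\binom{g-1}2+\binom g2-\Bigl\lfloor\frac{g-2}2\Bigr\rfloor-(g-1)(g-2).
\]
For even $g$, this falls below $f_1(g-2)$ by $(2g-1)(g-2)/2-2(g-1)>0$. For odd $g\ge5$, it falls below $f(g-3)$ by $(g-1)(g-2)-(2g-1)>0$.
\end{proof}

\section{Extremal lattices}

We now show that the bounds of Proposition~\ref{prop:upper} are attained. The examples are built from one vector $v\in S$ with generating image $t\in\gr_0$. Throughout, $\Lambda$ is the lattice generated by $v$. The following test excludes unwanted forms.

\begin{lemma}\label{lem:test}
Let $c\ge0$, and let $M\subseteq S$ satisfy $M_i\supseteq\Lambda_i$ for all $i\ge c$. If $B\in T(M)$ has level $n\ge\max\{2,2c+1\}$ and leading matrix $Z$, then $Z(t,t^{(j(n))})=0$.
\end{lemma}

\begin{proof}
The pairing $\bar B$ kills $\Lambda_c\times\Lambda_{n-1-c}$. By \eqref{eq:adj}, $\bar B(v,F^iV^lv)=0$ whenever $i,l\ge0$ and $i+l=n-1$. Take $i-l=j(n)$ and use \eqref{eq:lead}.
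\end{proof}

\subsection{Lattices without polarization}

\begin{proposition}\label{prop:unpol}
The bound of Theorem~\ref{thm:A}(1) is attained.
\end{proposition}

\begin{proof}
For $a=g$ take $M=S$. For $0\ne Z\in\cZ_j$ the polynomial $Z(t,t^{(j)})$ is nonzero. There are finitely many such $Z$, so we may choose a generating $t$ at which none of these polynomials vanishes. Let $v$ be any lift of $t$.

For $a<g$, the lattice $M=\Lambda+S_{g-a}$ has $a$-number $a$ by Lemma~\ref{lem:trunc}, and $[S:M]=\binom g2-\binom a2$. Lemma~\ref{lem:test} gives $T(M)=T_1$, so $\sA(M)$ is the first number in the theorem. For $a=1$ this is the larger of the two.

For $2\le a<g$, the lattice $M=(\Lambda\cap S_1)+S_{g-a+1}$ has envelope $S_1$ and $a$-number $a$. Here $[S_1:M]=\binom{g-1}2-\binom{a-1}2$. Lemma~\ref{lem:test} with $c=1$ gives $T(M)=T_2=T_0(S_1)$, so $\sA(M)$ is the second number.
\end{proof}

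\subsection{Generic isotropic vectors}
With a polarization, $t$ must satisfy equations of its own. We show that they imply no other equation of the kind in Lemma~\ref{lem:test}. Let $D\in\{g-1,g-2\}$ with $D\ge2$, and put
\[
J=\{j:0<j<D,\ j\equiv D-1\bmod2\}.
\]
Then $|J|=\lfloor D/2\rfloor<g/2$ and $J\cap\{1,2\}=\{j(D)\}$.

\begin{proposition}\label{prop:generic}
There are a superspecial lattice $S$, a nondegenerate $\psi\in T$ of level $D$ with leading matrix $\Psi$, and a generating $t\in k^g$, with the following properties.
\begin{enumerate}
\item[(a)] $S_D\subseteq S^\perp\subseteq S_{D-1}$. The number $[S^\perp:S_D]=g-\operatorname{rank}\Psi$ is $1$ if $gD$ is odd, and $0$ otherwise.
\item[(b)] $\Psi(t,t^{(j)})=0$ for all $j\in J$.
\item[(c)] If $0\ne Z\in\cZ_i$ and $Z(t,t^{(i)})=0$, then $i=j(D)$ and $Z\in\F_{p^2}\Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a solution of (a) and (b) when $gD$ is even.}
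Let $\mathcal X\subseteq\mathbb A^g$ be defined by the equations (b). The differential of the $j$-th equation at $t$ is $\Psi(\,\cdot\,,t^{(j)})$.

For $D=g-1$, take the self-dual tent of size $g$ and let $S$ be its envelope. By Lemma~\ref{lem:li}(3) and \eqref{eq:selfdual}, $\psi$ has level $g-1$ and $[S:S^\perp]=g(g-1)$. Hence $S^\perp=S_{g-1}$. The image of a generator of the tent satisfies (b), by \eqref{eq:lead}.

For $D=g-2$, take the data $(S',\psi',t')$ just obtained in dimension $g-1$. Add orthogonally a superspecial lattice of rank two with a form of level $2\lfloor D/2\rfloor$. This gives (a), for either parity of $g$. If $g$ is even, then $\Psi$ is invertible and $(t',0)\in\mathcal X$. The differentials at this point are independent and vanish on the last basis vector. So $\mathcal X$ is smooth there and is not locally contained in $\{t_g=0\}$. No other rational hyperplane passes through $(t',0)$. Hence $\mathcal X$ contains generating vectors.

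\emph{Step 2: property (c) when $gD$ is even.}
Here $\Psi$ is invertible, so the generating locus of $\mathcal X$ is smooth of dimension $g-|J|>g/2$. Let $\mathcal Y$ be an irreducible component of it. Suppose that $Z\in\cZ_i$ is nonzero and that $Z(t,t^{(i)})$ vanishes on $\mathcal Y$. Its differential $Z(\,\cdot\,,t^{(i)})$ then kills the tangent space. With $C=\Psi^{-1}Z$, each $t\in\mathcal Y$ therefore satisfies
\begin{equation}\label{eq:tangent}
Ct^{(i)}=\sum_{j\in J}\lambda_jt^{(j)}\qquad\text{for some }\lambda\in k^J .
\end{equation}

Fix $\lambda$ with $\lambda_j\ne0$ for some $j\ne i$. We claim that \eqref{eq:tangent} has finitely many solutions $t$. If the largest $j$ with $\lambda_j\neq0$ exceeds $i$, the top-degree terms of the $g$ equations are $\lambda_jt_l^{p^j}$, and the claim follows. Otherwise $i=2$ and the system is $\lambda_1u=Cu^{(1)}$ in $u=t^{(1)}$. Its Jacobian is invertible, and the claim follows again.

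These $\lambda$ therefore account for a subset of $\mathcal Y$ of dimension at most $|J|<\dim\mathcal Y$. On a dense subset, $t^{(i)}$ is an eigenvector of $C$, with eigenvalue $0$ if $i\notin J$. As $\mathcal Y$ is irreducible, one eigenspace contains $t^{(i)}$ for all $t\in\mathcal Y$. Its dimension exceeds $g/2$, so it meets its Galois conjugates over $\F_{p^2}$ and is rational. It contains a generating vector, so it is all of $k^g$. Thus $C$ is a nonzero scalar, and $i\in J$.

Every other $Z$ vanishes only on a proper closed subset of $\mathcal Y$. Choose $t$ outside these finitely many subsets.

\emph{Step 3: the case $gD$ odd.}
Now $D=g-2$ and $\Psi=\Psi'\oplus0$. Choose $t'$ satisfying (b) and (c) in dimension $g-1$, and put $t=(t',t_g)$. Then (b) holds for every $t_g$, and so does (c) for those $Z$ whose last row is zero. For any other $Z\in\cZ_i$, view $Z(t,t^{(i)})$ as a polynomial in $t_g$. The coefficients of $t_g^{1+p^i}$ and $t_g$ are $Z_{gg}$ and $\sum_{l<g}Z_{gl}t_l^{p^i}$. They do not both vanish, since $t'$ is generating. So all but finitely many $t_g$ will do.
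\end{proof}

\begin{proposition}\label{prop:lift}
The vector $t$ of Proposition~\ref{prop:generic} has a lift $v\in S$ such that $T(\Lambda)=T_1+\Z_p\psi$.
\end{proposition}

\begin{proof}
\emph{Step 1: making $\psi$ integral.}
By \eqref{eq:adj}, $\psi\in T(\Lambda)$ if and only if $\psi(v,F^jv)\in W$ for all $j\ge1$. Consider the condition
\[
(*_n)\qquad p^m\psi(v,F^jv)\in W\quad\text{for all $j\ge1$, $m\ge0$ with $n+j+2m\ge D-1$.}
\]
Every lift satisfies $(*_0)$, by (b), and $(*_{D-2})$ is what we want. Let $n\ge1$, assume $(*_{n-1})$, and replace $v$ by $v+w$ with $w\in S_n$. This preserves $(*_{n-1})$. The new conditions are those with $n+j+2m=D-1$. For such $(j,m)$, the class of $p^{m+1}\psi(v,F^jv)$ in $k$ changes by
\[
\xi_j-\xi_{-j}^{p^j},\qquad\text{where }\ \xi_j=\bar\psi(w,p^mF^jv),\quad\xi_{-j}=\bar\psi(w,p^mV^jv).
\]
The vectors $p^mF^jv$ and $p^mV^jv$ lie among $D-n$ consecutive $\tau$-iterates of a generating vector. The radical of $\bar\psi$ is rational, of codimension at least $D$. So the $\xi_{\pm j}$ are independent linear forms in $w\in\gr_n$. We may choose the $\xi_{-j}$ freely and solve for the $\xi_j$. This gives $(*_n)$.

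\emph{Step 2: a choice when $D$ is odd.}
Let $B\in T_3$ have leading matrix $\gamma\Psi$ with $\gamma\in\F_{p^2}\setminus\F_p$. The class of $pB(v,Fv)$ in $k$ depends only on $B$ modulo $T_1$ and on $v$ modulo $S_2$. At stage $n=1$ above, the index $j=1$ occurs, with $m=(D-3)/2$. On $\gr_1\times\gr_1$ we have $\bar B(x,y)=\gamma^p\bar\psi(x,p^my)$, by \eqref{eq:adj}. So adding $w$ changes this class by $\gamma^p\xi_1-\gamma\xi_{-1}^p$.

Since $\xi_1-\xi_{-1}^p$ is prescribed, the new class is $(\gamma^p-\gamma)\xi_{-1}^p$ plus a constant. It vanishes for only one value of $\xi_{-1}$. There are finitely many $B$ modulo $T_1$, so we can choose $\xi_{-1}$ such that no such $B$ lies in $T(\Lambda)$.

\emph{Step 3: computing $T(\Lambda)$.}
By Proposition~\ref{prop:index}, $T_1\subseteq T(\Lambda)\subseteq T_{g-1}$. An element of order $p$ in $Q=T(\Lambda)/T_1$ has level $2$ or $3$. By Lemma~\ref{lem:test} and (c), its level has the parity of $D$ and its leading matrix is $\gamma\Psi$. If $D$ is even, then $\gamma\in\F_p$ because $\gamma\Psi$ is skew-Hermitian. If $D$ is odd, then $\gamma\in\F_p$ by Step~2.

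Hence $Q[p]$ has order at most $p$, and $Q$ is cyclic. Finally $pT(\Lambda)+T_1\subseteq T_{D-1}$ does not contain $\psi$. So $\psi$ generates $Q$.
\end{proof}

\subsection{Self-dual lattices}

\begin{proposition}\label{prop:pol}
The bound of Theorem~\ref{thm:A}(2) is attained.
\end{proposition}

\begin{proof}
For $a=g$ take a product of elliptic curves. For $(g,a)=(3,2)$, the sum of the tents of sizes $2$ and $1$ has $\sA=6=f(1)$, by \eqref{eq:h}. In the other cases we use $S,\psi,v$ from Propositions~\ref{prop:generic} and~\ref{prop:lift}. It suffices to find lattices whose $\sA$ is at least the bound.

\emph{Step 1: a self-dual lattice $M$ with $\Lambda\subseteq M\subseteq S$.}
If $D=g-1$, then $[S:\Lambda]=\frac12[S:S^\perp]$, and $M=\Lambda$ is self-dual. If $D=g-2$, put $m=\lfloor D/2\rfloor$ and
\[
M=\Lambda+(\Lambda^\perp\cap S_m^\perp),\qquad\text{so that}\qquad M^\perp=\Lambda+(\Lambda^\perp\cap S_m).
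\]
For even $g$ we have $S_m^\perp=S_m$, and $M=M^\perp$. For odd $g$, the quotient $S_m/S_m^\perp$ is symplectic of dimension $g-1$. The image of $\Lambda\cap S_m$ in it is isotropic of dimension $m+1=(g-1)/2$, hence Lagrangian. Therefore $\Lambda^\perp\cap S_m\subseteq(\Lambda\cap S_m)+S_m^\perp$, and again $M=M^\perp$.

The lattice $M$ has envelope $S$, and it has depth $D$ by \eqref{eq:selfdual}. Lemma~\ref{lem:li}(2) and~(3) give $a(M)=g-D$. Also $[S:M]=\lfloor gD/2\rfloor$ and
\[
[T(M):T_0]\le[T(\Lambda):T_0]=g(g-1)+\lfloor D/2\rfloor .
\]
So $\sA(M)\ge f_1(D)$. This settles $a=1$, and $a=2$ with $g$ even.

\emph{Step 2: the case $3\le a<g$.}
Choose $D\in\{g-1,g-2\}$ and $c\ge1$ with $D-2c=g-a$. Put
\[
M'=(M\cap S_c)+S_c^\perp .
\]
By (a) we have $S_{D-c}\subseteq S_c^\perp\subseteq S_{D-c-1}\subseteq S_c$. The modular law shows that $M'$ is self-dual. Its envelope is $S_c$, and its depth is $D-2c$ by \eqref{eq:selfdual}. Lemma~\ref{lem:trunc} gives $a(M')=a$, and $[S_c:M']=\lfloor g(g-a)/2\rfloor$.

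Let $B\in T(M')$. Since $F^c\Lambda\subseteq M'$, we have $p^cB\in T(\Lambda)$. Hence $B=B'+\mu\psi$ with $B'\in T_{2c+1}$ and $\mu\in\mathbb Q_p$. Both $B$ and $B'$ lie in $T_D$, the first by Proposition~\ref{prop:index}. So $\mu\in\Z_p$, and
\[
T(M')=\Z_p\psi+(T(M')\cap T_{2c+1}).
\]
The order of $\psi$ modulo $T_{2c+1}$ is $p^{\lfloor(g-a)/2\rfloor}$. By Lemma~\ref{lem:test} and (c), the group $(T(M')\cap T_{2c+1})/T_{2c}$ is zero if $D$ is even, and lies in $\F_{p^2}\Psi$ if $D$ is odd. The index formula for the envelope $S_c$ now gives $\sA(M')\ge f(g-a)$.

\emph{Step 3: the case $a=2$ with $g\ge5$ odd.}
We perturb the lattice $M'=(\Lambda\cap S_1)+S_{g-2}$ obtained in Step~2 for $D=g-1$ and $c=1$. With $x=Vv$ and $y=Fv$ we have $M'=Wx+Wy+(M'\cap S_2)$. Choose $w\in S_{g-3}\subseteq S_2$ with $\bar\psi(y,w)=0$ and $\bar\psi(x,w)\ne0$, and put
\[
M''=W(x+w)+Wy+(M'\cap S_2).
\]
Since $Fw,Vw\in S_{g-2}\subseteq M'\cap S_2$, this is a lattice with the same graded pieces as $M'$. The form $\psi$ is integral on it, so it is self-dual.

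The lattice $FM''+VM''$ lies in $S_2$. Its graded pieces contain $\Lambda_i$ for all $i\ge2$. They therefore agree with those of $M''$ in all degrees $i\ge2$, except possibly $i=g-2$. There $\Lambda_{g-2}$ is the hyperplane orthogonal to $v$. But $FM''+VM''$ contains $F(x+w)-Vy=Fw$, and $\bar\psi(v,Fw)=\bar\psi(x,w)^p\ne0$. Hence $a(M'')=\dim M''_1=2$.

An element of order $p$ in $T(M'')/T_2$ has level $3$ or $4$. By Lemma~\ref{lem:test} and (c), it has level $4$ and leading matrix in $\F_p\Psi$. So $T(M'')/T_2$ is cyclic. It lies in $T_{g-1}/T_2$, which is killed by $p^{(g-3)/2}$. The index formula gives $\sA(M'')\ge f(g-3)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{corollary}[The generic value]\label{cor:generic}
On a dense open subset of $\mathcal S_g$ one has $\sA=g(g-1)^2-\lfloor(g-1)/2\rfloor$.
\end{corollary}

\begin{proof}
The stated number is $f_1(g-1)$. We work on the reduced Rapoport--Zink space that uniformizes $\mathcal S_g$ \cite[Theorem~6.30]{RZ}. Its locus $a=1$ is open and dense, the envelope is locally constant on this locus, and the self-quasi-isogenies permute its irreducible components transitively \cite{Vi08}, \cite[\S2]{Vi26}.

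On a component with envelope $S$, the value $f_1(g-1)$ is taken exactly where no nonzero class of the finite group $T_{g-1}/(T_1+\Z_p\psi)$ is integral on $M$. Integrality of a given class is a closed condition \cite[Proposition~2.9]{RZ}, so this set is open. It is nonempty on one component by Proposition~\ref{prop:pol}, and hence on all of them.
\end{proof}

\section{Lower bounds and exponents}

In this section $M=H^1_{\mathrm{crys}}(A/W)$, and $N,\Theta,L$ are as in \S\ref{sec:inv}. A bar denotes reduction modulo $p$.

\subsection{The lower bound}
Put $L_m=\bigcap_{r=0}^m\Theta^rN$ and $d_m=[L_{m-1}:L_m]$, so that $\sA(A)=\sum_{m\ge1}d_m$.

\begin{lemma}\label{lem:dm}
Let $z_1,\dots,z_n\in N$ be independent modulo $p$, with $\Theta^{-r}z_i\in pN$ for $1\le r\le m$. Then $d_m\ge n$.
\end{lemma}

\begin{proof}
We have $L_m=N\cap\Theta L_{m-1}$, and $\Theta$ preserves volumes. So $d_m=[N+\Theta L_{m-1}:N]$. The vectors $p^{-1}z_i$ lie in $\Theta L_{m-1}$ and are independent in $p^{-1}N/N$.
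\end{proof}

\begin{proposition}\label{prop:lower}
One has $\sA(A)\ge\frac{g-1}2\sum_in_i^2$. If $a\ge g/2$, then also $\sA(A)\ge g(g-1)-\binom{2a-g}2$.
\end{proposition}

\begin{proof}
\emph{Step 1: Jordan blocks.}
The map $F$ identifies $H^1(A,\mathcal O_A)=M/VM$ with $F\bar M$, compatibly with Frobenius. On this space Frobenius is nilpotent, with kernel of dimension $a$. Lifting a Jordan basis gives $y_1,\dots,y_g\in M$, independent modulo $p$, with $y_i\in F^{u_i}M$. Here the list $(u_i)$ is the concatenation of the lists $(1,2,\dots,n_l)$ for $1\le l\le a$.

We have $F^{-r}y_i\in p^{-\max(0,r-u_i)}M$ and $\Theta^{-r}(y_i\wedge y_j)=p^rF^{-r}y_i\wedge F^{-r}y_j$. Hence $\Theta^{-r}(y_i\wedge y_j)\in pN$ for $1\le r\le u_i+u_j-1$. Lemma~\ref{lem:dm} gives
\begin{equation}\label{eq:dm}
d_m\ge\#\{i<j:u_i+u_j>m\}.
\end{equation}
Summing over $m$, we obtain
\[
\sA(A)\ge\sum_{i<j}(u_i+u_j-1)=(g-1)\sum_l\binom{n_l+1}2-\binom g2=\frac{g-1}2\sum_ln_l^2 .
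\]

\emph{Step 2: the case $a\ge g/2$.}
By \eqref{eq:dm}, $d_1\ge\binom g2$ and $d_2\ge\binom g2-\binom a2$. To bound $d_3$, put $X=F^2M$ and $Y=F(M\cap\tau M)$, so that $X\subseteq Y$. For $r=1,2,3$, the lattice $F^{-r}X$ lies in $M$, $M$, $p^{-1}M$ respectively, and $F^{-r}Y$ lies in $M$, $p^{-1}M$, $p^{-1}M$. So $\Theta^{-r}(X\wedge Y)\subseteq pN$ for these $r$.

The image $\bar X\subseteq\bar M$ has dimension $g-a\le a$. Since $[FM:Y]=g-a$, the image $\bar Y$ has dimension at least $a$. Therefore
\[
d_3\ge\dim(\bar X\wedge\bar Y)\ge\binom a2-\binom{2a-g}2 .
\]
Adding the three estimates proves the claim.
\end{proof}

Since $\sum n_i=g$, we have $\sum n_i^2\ge\beta\ge g^2/a$. This proves all the lower bounds in Theorem~\ref{thm:B}. The next proposition supplies the examples.

\begin{proposition}\label{prop:lowsharp}
The values in Theorem~\ref{thm:B}(1) and (2) are attained by sums of tents. For every $a$ there is a zigzag lattice of $a$-number $a$ with $\sA<\frac{g-1}2\beta+g^2$.
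\end{proposition}

\begin{proof}
Let $P\subseteq\Omega$ have $a$ elements and meet every cycle. Suppose that the gaps between consecutive elements of $P$ are $2m_1,\dots,2m_a$. Let $x$ be the distance to $P$, so that $\sum_\omega x(\omega)=\sum m_i^2$. Put $P_\omega=\{r\in\Z:\omega+r\in P\}$. The minimum in \eqref{eq:h} is $\dist(P_\omega,P_{\omega'})$. Hence
\begin{equation}\label{eq:marked}
2\sA=(2g-1)\sum_im_i^2-\tfrac12\Sigma,\qquad\Sigma=\sum_{(\omega,\omega')\in\Omega^2}\dist(P_\omega,P_{\omega'}).
\end{equation}

For $a$ tents of size $m=g/a$ we have $\Sigma=2gam^2$, so $\sA=m\binom g2$.

For $b=g-a$ tents of size $2$ and $c=2a-g$ tents of size $1$, we have $\sum m_i^2=4b+c$ and $\Sigma=16b^2+8bc+2c^2$. This gives $\sA=g(g-1)-\binom c2$.

In general take $\Omega=\Z/2g$ and $P=\{2\lfloor ig/a\rfloor:0\le i<a\}$. Then $\sum m_i^2=\beta$ and $P-P\subseteq P\cup(P+2)$. Hence
\[
\Sigma=2g\sum_{s\in\Omega}\dist(s,P-P)\ge2g\sum_i(m_i-1)^2=2g(\beta-2g+a).
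\]
By \eqref{eq:marked}, $2\sA\le(g-1)\beta+g(2g-a)$.
\end{proof}

\begin{remark}[The remaining minima]\label{rem:open}
In both cases where we know $\sigma_{\min}$, it is attained by a sum of tents of nearly equal size. This fails in general. For $(g,a)=(7,2)$, formula \eqref{eq:marked} gives $105$ for the sum of the tents of sizes $3$ and $4$, but $96$ for the single cycle used above. Proposition~\ref{prop:lower} gives the lower bound $75$.
\end{remark}

\subsection{The exponents}\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \cite[Theorem~F]{Zh} no other values occur. We construct self-dual examples.

Let $\lceil(g-1)/a\rceil\le e\le g-a$. Then $a-1\le g-e-1\le(a-1)e$. So $g$ is the sum of $e+1$ and $a-1$ integers in $[1,e]$. Take the sum of the tents of these sizes. For distinct $\omega,\omega'$ we have $x(\omega)+x(\omega')\le2e+1$, so $h\le e$ by \eqref{eq:h}. Equality holds for the top of the largest tent and one of its neighbours. Thus the exponent is $e$.

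Now let $a\ge3$ and $n=g-a+1$. On $\Z/(2n+4)$ define
\[
x(r)=n-r\quad(0\le r\le n),\qquad x(n+1)=1,\qquad x(r+n+2)=n-x(r).
\]
This cycle is self-dual by \S\ref{sec:zig}. Its local minima are $n$, $n+2$ and $2n+3$. We have $x(2n+2)=x(0)=n$ and $x(n)=x(n+2)=0$, so $h(2n+2,0)=n$. Adding $a-3$ tents of size one gives a self-dual lattice of rank $2g$ with $a$-number $a$. Its exponent is at least $n$, and hence equal to $g-a+1$.
\end{proof}

\end{document}
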